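# A short proof of the binomial formula and the special symmetrization theorem for classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a complex orthogonal or symplectic group with Lie algebra $\mathfrak g$. Okounkov and Olshanski expanded the characters of $G$ in Schur polynomials. They showed that the coefficients are the eigenvalues of central elements $\mathbb T_\mu\in U(\mathfrak g)$, and that these elements are the images of the Schur invariants $T_\mu\in S(\mathfrak g)$ under the special symmetrization. We give a short proof of these results. The expansion follows from Weyl's formula and a Pascal rule. The symmetrization theorem follows because the preimage of $\mathbb T_\mu$ is homogeneous, and so equals its own leading term.

## Introduction

Let $G$ be $Sp(2n,\mathbb C)$, $SO(2n+1,\mathbb C)$ or $SO(2n,\mathbb C)$. This note concerns the principal result of Okounkov and Olshanski [OO2]. In the notation explained in §0, it reads as follows.

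**Main Theorem** ([OO2, Theorems 1.2 and 5.2]). *Let $\lambda,\mu$ denote partitions with at most $n$ parts, and let $x_i^2=z_i+z_i^{-1}-2$.*

(a) *The characters of $G$ satisfy the binomial formula*
$$
\frac{\chi_\lambda(z_1,\dots,z_n)}{\chi_\lambda(1,\dots,1)}
=\sum_\mu\frac{t^*_\mu(\lambda)\,s_\mu(x_1^2,\dots,x_n^2)}{c_\pm(n,\mu)}.
$$

(b) *The special symmetrization $\sigma\colon S(\mathfrak g)\to U(\mathfrak g)$ sends $T_\mu$ to the central element $\mathbb T_\mu$, whose eigenvalue in $V_\lambda$ is $t^*_\mu(\lambda)$.*

The larger simplification is in part (b). In [OO2] it is reduced, using the density of characters among invariant germs, to an orthogonality relation for the $T_\mu$. Reproducing kernels turn that relation into an expansion of an orbital integral. The expansion is then obtained from the convergence of characters to spherical functions of the Cartan motion group [DR].

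All of these steps can be omitted. The element $\mathbb T_\mu$ extracts one Taylor coefficient, of order $2|\mu|$, in the same chart that defines $\sigma$. Hence $\sigma^{-1}(\mathbb T_\mu)$ is *homogeneous*, and it can be read off from the top degree terms of the eigenvalue $t^*_\mu$. The orthogonality relation and the orbital integral become immediate corollaries.

For part (a), the proof in [OO2] identifies the entries of Weyl's determinant with Jacobi polynomials, quotes their hypergeometric series, and applies an identity of Hua. We also start from Weyl's determinant. We expand its entries by a Pascal rule common to the three series, and then compare the coefficients of one monomial. No special functions are needed.

Part (a) is proved in §1 and part (b) in §2. Apart from the standard facts in §0, we use only Weyl's character formula and the Poincaré–Birkhoff–Witt theorem. In particular, we do not use Harish-Chandra's isomorphism theorem or his integral formula. The corollaries are in §3.

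We end with some comments on earlier work. For $GL(n)$, the expansion of Weyl's determinant at the identity goes back to Lascoux (see [M, I.3, Example 10]), and the analogues of (a) and (b) are in [OO1]. Formula (a) is a special case of expansions of $BC_n$ Jacobi and Koornwinder polynomials [L, Ok, K]. The determinantal argument of [OO2] reappears in [OO3, §7] and [C, Appendix B]. Our Lemma 1.2 is a classical identity of the calculus of central differences [S], and Itoh [I] has related central differences to the polynomials $t^*_\mu$.

Generalized symmetrizations are due to Olshanski [O]. The definition of $\mathbb T_\mu$ as a coefficient functional is from [OO2], as is the fact that its leading term is $T_\mu$ (Proposition 4.1 there). We reprove what we need of both. Our contribution to (b) is the observation that homogeneity then finishes the proof. We have not met this argument elsewhere, although we were unable to consult the text of [O].

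## §0. Main notation

**Groups.** The symplectic, odd orthogonal and even orthogonal groups form the series C, B, D. We put
$$
(\varepsilon,\kappa)=(1,1),\quad(\tfrac12,1),\quad(0,0)\qquad\text{for C, B, D, respectively.}
$$
Let $G'=O(2n,\mathbb C)$ for the series D and $G'=G$ otherwise. Let $K$ be a compact form of $G'$. "Invariant" means invariant under conjugation by $G'$, or equivalently by $K$. The invariants in $S(\mathfrak g)$ and $U(\mathfrak g)$ form the algebras $I(\mathfrak g)$ and $Z(\mathfrak g)$. For a function $f$ on $G$ or $\mathfrak g$, we write $f^\#$ for its average over conjugation by $K$.

We realize $G$ so that the matrices
$$
\operatorname{diag}(z_1,\dots,z_n,(1),z_n^{-1},\dots,z_1^{-1}),\qquad
h(x)=\operatorname{diag}(x_1,\dots,x_n,(0),-x_n,\dots,-x_1)
$$
form a maximal torus $H$ and its Lie algebra $\mathfrak h$. The middle entry occurs only for the series B.

Let $V_\lambda$ be the irreducible module with highest weight $\lambda$, and let $\chi_\lambda$ be its character. For the series D we follow [OO2] and let $\chi_\lambda$ be the sum of the two characters with highest weights $(\lambda_1,\dots,\lambda_{n-1},\pm\lambda_n)$. In all cases
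$$
\chi_\lambda/\chi_\lambda(e)=(\operatorname{tr}_{V_\lambda})^\#/\dim V_\lambda. \tag{0.1}
$$

**Polynomials.** Put
$$
l_i=\lambda_i+n-i+\varepsilon,\qquad m_i=\mu_i+n-i,\qquad
q_m(u)=\prod_{r=0}^{m-1}\bigl(u^2-(\varepsilon+r)^2\bigr),
$$
and define
$$
s_\mu(y)=\frac{\det[y_i^{m_j}]}{\prod_{i<j}(y_i-y_j)},\qquad
t^*_\mu(\lambda)=\frac{\det[q_{m_j}(l_i)]}{\prod_{i<j}(l_i^2-l_j^2)}.
$$
Since $q_m$ is monic of degree $m$ in $u^2$, the function $t^*_\mu$ is a polynomial, and
$$
t^*_\mu(\lambda)=s_\mu(\lambda_1^2,\dots,\lambda_n^2)+\text{terms of degree}<2|\mu|. \tag{0.2}
$$
The normalizing constant, with the sign $+$ for C, B and $-$ for D, is
$$
c_\pm(n,\mu)=\prod_{(i,j)\in\mu}4(n+j-i)(n\pm\tfrac12+j-i)
=\prod_{i=1}^n\frac{(2m_i+\kappa)!}{(2n-2i+\kappa)!}. \tag{0.3}
$$
The two products agree because a box with $n+j-i=k$ contributes $(2k+\kappa)(2k+\kappa-1)$.

**Invariants.** The form $(X,Y)=\frac12\operatorname{tr}XY$ identifies $S(\mathfrak g)$ with the polynomial functions on $\mathfrak g$. An invariant polynomial is determined by its restriction to $\mathfrak h$, since the conjugates of $\mathfrak h$ are dense. This restriction is a symmetric polynomial in $x_1^2,\dots,x_n^2$. Every such polynomial occurs, because $\frac12\operatorname{tr}X^{2k}$ restricts to $\sum x_i^{2k}$. Thus $I(\mathfrak g)$ has a homogeneous basis $\{T_\mu\}$ defined by
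$$
T_\mu(h(x))=s_\mu(x_1^2,\dots,x_n^2).
$$

**The special symmetrization.** An element $D\in S(\mathfrak g)$ also defines a differential operator $\partial(D)$ with constant coefficients. It therefore gives a functional $\langle D,\psi\rangle=(\partial(D)\psi)(0)$ on holomorphic germs at $0\in\mathfrak g$. In this way $S^d(\mathfrak g)$ becomes the space of functionals that depend only on the Taylor component of degree $d$.

Likewise, the elements $A\in U(\mathfrak g)$ of degree $\le d$ are the functionals on germs at $e\in G$ that depend only on the $d$-jet. Such a functional is determined by its values on regular functions on $G$. For a $G$-module $V$ we have $\langle A,\operatorname{tr}_V\rangle=\operatorname{tr}_V A$.

For small $X\in\mathfrak g$ put
$$
F(X)=\exp\bigl(2\operatorname{arsinh}(X/2)\bigr),\qquad\text{so that}\quad F(X)^{1/2}-F(X)^{-1/2}=X.
$$
Odd powers of $X$ lie in $\mathfrak g$, so $F$ is a chart of $G$ at $e$. It commutes with conjugation, and it sends $h(x)$ to a point of $H$ with $z_i+z_i^{-1}-2=x_i^2$. The *special symmetrization* is defined by
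$$
\langle\sigma(D),f\rangle=\langle D,f\circ F\rangle .
$$
It is an equivariant isomorphism of filtered vector spaces. It preserves leading terms, because the differential of $F$ at $0$ is the identity.

## §1. Binomial formula

The ordinary binomial formula follows from Pascal's rule. For the series C, B, D we use the same argument, with the second central difference in place of the first difference.

**Theorem 1.1.** *Put $y_i=z_i+z_i^{-1}-2$. Then*
$$
\frac{\chi_\lambda(z_1,\dots,z_n)}{\chi_\lambda(1,\dots,1)}
=\sum_\mu\frac{t^*_\mu(\lambda)\,s_\mu(y_1,\dots,y_n)}{c_\pm(n,\mu)}.
$$

The role of the binomial coefficients is played by
$$
P_m(u)=\frac{u^\kappa q_m(u)}{(2m+\kappa)!},
$$
where $u^0=1$ also for $u=0$. By the definition of $q_m$,
$$
P_m(u)=0\qquad\text{for } u\in\varepsilon+\mathbb Z,\quad |u|<m+\varepsilon. \tag{1.1}
$$
Write $[u]_z=z^u+(-1)^\kappa z^{-u}$.

**Lemma 1.2.** *If $u\in\varepsilon+\mathbb Z$ and $y=z+z^{-1}-2$, then*
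$$
\varepsilon^\kappa\,\frac{[u]_z}{[\varepsilon]_z}=\sum_{m\ge0}P_m(u)\,y^m. \tag{1.2}
$$

*Proof.* The sum is finite by (1.1). With $P_{-1}=0$, we have the Pascal rule
$$
P_m(u+1)-2P_m(u)+P_m(u-1)=P_{m-1}(u).
$$
This is clear for $m=0$. For $m\ge1$, each side is $u^\kappa$ times a polynomial of degree $m-1$ in $u^2$. These two polynomials have the same leading coefficient. By (1.1), both vanish at the $m-1$ points $u=\varepsilon,\dots,\varepsilon+m-2$. Hence they coincide.

It follows that both sides of (1.2) satisfy
$$
\Phi(u+1)+\Phi(u-1)=(y+2)\Phi(u),\qquad \Phi(-u)=(-1)^\kappa\Phi(u),\qquad \Phi(\varepsilon)=\varepsilon^\kappa.
$$
These conditions determine $\Phi$ on $\varepsilon+\mathbb Z$. Indeed, by parity, $\Phi(\varepsilon-1)$ equals $0$, $-\Phi(\varepsilon)$, $\Phi(\varepsilon+1)$ for C, B, D, respectively. The recurrence then gives all the values. ∎

*Proof of Theorem 1.1.* Below, "const" denotes a nonzero number depending only on $G$. Weyl's character formula [FH, §24.2] states that
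$$
\chi_\lambda\cdot\prod_{i<j}(y_i-y_j)=\mathrm{const}\cdot\det\left[\frac{[l_i]_{z_j}}{[\varepsilon]_{z_j}}\right].
$$
By Lemma 1.2, $\chi_\lambda$ is a symmetric polynomial in $y$, say $\chi_\lambda=\sum_\mu a_\mu s_\mu(y)$.

Compare the coefficients of $y_1^{m_1}\cdots y_n^{m_n}$. On the left the coefficient is $a_\mu$, by the definition of $s_\mu$. On the right, column $j$ involves only $y_j$. So Lemma 1.2 gives
$$
a_\mu=\mathrm{const}\cdot\det[P_{m_j}(l_i)]
=\mathrm{const}\cdot\prod_i l_i^\kappa\prod_{i<j}(l_i^2-l_j^2)\cdot\frac{t^*_\mu(\lambda)}{\prod_j(2m_j+\kappa)!}.
$$
Divide by the same expression for $a_\varnothing=\chi_\lambda(1,\dots,1)$. Since $t^*_\varnothing=1$, formula (0.3) shows that the quotient is $t^*_\mu(\lambda)/c_\pm(n,\mu)$. ∎

## §2. The elements $\mathbb T_\mu$ and the special symmetrization

We define $\mathbb T_\mu$ by the same condition as in [OO2, §2]. We construct it on the Lie algebra, where its homogeneity is visible.

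**Lemma-Definition 2.1.** *There are unique elements $\mathbb T_\mu\in U(\mathfrak g)$ such that, for every regular function $f$ on $G$,*
$$
f^\#\big|_H=\sum_\mu\frac{\langle\mathbb T_\mu,f\rangle\,s_\mu(x_1^2,\dots,x_n^2)}{c_\pm(n,\mu)}. \tag{2.1}
$$
*They lie in $Z(\mathfrak g)$. Moreover, $D_\mu=\sigma^{-1}(\mathbb T_\mu)$ is invariant and homogeneous of degree $2|\mu|$.*

*Proof.* Let $\psi$ be a germ at $0\in\mathfrak g$. The Taylor components of $\psi^\#$ are invariant polynomials, so we can define linear functionals $D_\mu$ by
$$
\psi^\#=\sum_\mu\frac{\langle D_\mu,\psi\rangle\,T_\mu}{c_\pm(n,\mu)}. \tag{2.2}
$$
Since $K$ acts linearly on $\mathfrak g$, averaging acts on each Taylor component separately. Thus $\langle D_\mu,\psi\rangle$ depends only on the component of $\psi$ of degree $2|\mu|$. This means that $D_\mu\in S^{2|\mu|}(\mathfrak g)$. It also depends only on $\psi^\#$, so $D_\mu$ is invariant.

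Now take $\psi=f\circ F$, so that $\psi^\#=f^\#\circ F$. The restriction of (2.2) to $\mathfrak h$ is then (2.1), with $\mathbb T_\mu=\sigma(D_\mu)\in Z(\mathfrak g)$. Uniqueness follows from the linear independence of the $s_\mu$. ∎

**Theorem 2.2.** *The eigenvalue of $\mathbb T_\mu$ in $V_\lambda$ is $t^*_\mu(\lambda)$, and*
$$
\sigma(T_\mu)=\mathbb T_\mu .
$$

*Proof.* The eigenvalue is $\langle\mathbb T_\mu,f\rangle$ for $f=\operatorname{tr}_{V_\lambda}/\dim V_\lambda$. By (0.1), (2.1) and Theorem 1.1, it equals $t^*_\mu(\lambda)$.

We compute it a second time on the highest vector. Write $\mathbb T_\mu$ in a Poincaré–Birkhoff–Witt basis, with negative root vectors on the left, elements of $\mathfrak h$ in the middle, and positive root vectors on the right. A monomial containing a root vector either kills the highest vector or lowers its weight. So the eigenvalue is obtained by replacing each root vector by $0$ and each $Y\in\mathfrak h$ by $\lambda(Y)$. In both cases this replaces $Y$ by $(Y,h(\lambda))$.

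Since $D_\mu$ is homogeneous, the leading term of $\mathbb T_\mu=\sigma(D_\mu)$ is the whole of $D_\mu$. Therefore
$$
t^*_\mu(\lambda)=D_\mu(h(\lambda))+\text{terms of degree}<2|\mu|.
$$
Partitions are Zariski dense in $\mathbb C^n$, so this is an identity of polynomials in $\lambda$. Comparing it with (0.2), we see that the invariants $D_\mu$ and $T_\mu$ agree on $\mathfrak h$. Hence $D_\mu=T_\mu$. ∎

This completes the proof of the Main Theorem.

## §3. Applications

We first recover the two statements from which [OO2] derives part (b).

**Corollary 3.1** ([OO2, Propositions 5.3 and 5.4]). *Let $dk$ be the normalized Haar measure on $K$, and let $X,Y\in\mathfrak g$. Then*
$$
\langle T_\mu,T_\nu\rangle=\delta_{\mu\nu}\,c_\pm(n,\mu),\qquad
\int_K e^{(kXk^{-1},\,Y)}\,dk=\sum_\mu\frac{T_\mu(X)\,T_\mu(Y)}{c_\pm(n,\mu)}.
$$

*Proof.* We now know that (2.2) holds with $D_\mu=T_\mu$. For the first formula, take $\psi=T_\nu$. For the second, take the entire function $\psi(X)=e^{(X,Y)}$, for which $\langle T_\mu,\psi\rangle=T_\mu(Y)$. ∎

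For completeness we add the characterization of the basis by vanishing. The triangularity argument is the usual one, as in [OO1, OO2].

**Corollary 3.2** ([OO2, Theorem 2.3]). *The elements $\mathbb T_\mu$ form a basis of $Z(\mathfrak g)$. The eigenvalue $t^*_\mu(\lambda)$ is zero unless $\mu\subseteq\lambda$, and it is nonzero for $\lambda=\mu$. Up to a scalar, $\mathbb T_\mu$ is the only element of $Z(\mathfrak g)$ of degree $\le2|\mu|$ that annihilates all $V_\lambda$ with $|\lambda|\le|\mu|$, $\lambda\ne\mu$.*

*Proof.* The map $\sigma$ is an equivariant filtered isomorphism. So, by Theorem 2.2, the $\mathbb T_\nu$ with $|\nu|\le d$ form a basis of the part of $Z(\mathfrak g)$ of degree $\le2d$.

The denominator of $t^*_\mu(\lambda)$ is nonzero. The entry $q_{m_j}(l_i)$ of its numerator vanishes exactly when $\lambda_i-i<\mu_j-j$. If $\lambda_k<\mu_k$, this happens for all $i\ge k\ge j$, and a zero block of size $(n-k+1)\times k$ forces the determinant to vanish. If $\lambda=\mu$, the matrix is triangular with nonzero diagonal.

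Consequently the matrix $[t^*_\nu(\lambda)]_{|\nu|,|\lambda|\le d}$ is triangular and invertible. Taking $d=|\mu|$ gives the last claim. ∎

**Remark 3.3** (the series A). The same proof gives the corresponding results of [OO1] for $GL(n,\mathbb C)$. Take
$$
(X,Y)=\operatorname{tr}XY,\qquad F(X)=1+X,\qquad y_i=x_i=z_i-1,\qquad l_i=\lambda_i+n-i,
$$
where $\lambda$ is any dominant weight. Lemma 1.2 is replaced by the binomial series $z^u=\sum_m\binom um y^m$, and Weyl's determinant is $\det[z_j^{l_i}]$.

The comparison of coefficients in §1 gives $a_\mu=\det\bigl[\binom{l_i}{m_j}\bigr]$. Hence $a_\mu/a_\varnothing=s^*_\mu(\lambda)/c(n,\mu)$, where
$$
s^*_\mu(\lambda)=\frac{\det[l_i(l_i-1)\cdots(l_i-m_j+1)]}{\prod_{i<j}(l_i-l_j)},\qquad
c(n,\mu)=\prod_i\frac{m_i!}{(n-i)!}.
$$
In §2, replace $2|\mu|$ by $|\mu|$, and replace $T_\mu$ by the invariant $S_\mu$ whose restriction to diagonal matrices is $s_\mu(x)$. The conclusion is that $\sigma(S_\mu)$ is the central element with eigenvalues $s^*_\mu(\lambda)$, that is, the quantum immanant $\mathbb S_\mu$.
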